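\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hpar}{H^1_{\mathrm{par}}}

\title{Failure of the global Torelli theorem for simply connected surfaces with very ample canonical bundle}
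\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{14C34, 14J29, 14E20, 14C30}
\keywords{Torelli problem, surfaces of general type, bidouble covers, integral Hodge structures}

\begin{abstract}
A bidouble cover $X\to\PP^1\times\PP^1$ has three branch curves, and each of its three intermediate double covers depends on only two of them. We describe an operation on the branch curves which changes $X$ but changes none of the double covers. For a suitable class of covers we prove that it preserves the integral Hodge structure on $H^2(X,\ZZ)$, the cup product and the canonical class. It follows that the global Torelli theorem fails for simply connected surfaces with very ample canonical bundle. The counterexamples have unbounded geometric genus. The smallest ones are smooth canonical surfaces of degree $24$ in $\PP^5$, and we give explicit equations over $\QQ$.
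\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Torelli problem, in the form given to it by Griffiths \cite{Gri70}, asks whether a projective manifold is determined among its deformations by the polarized Hodge structure on its middle cohomology. The answer is positive for curves and for K3 surfaces. It is also positive for very general hypersurfaces of almost every degree and dimension \cite{Don83,Voi22}. In this paper we use abelian covers to study the problem for surfaces of general type.

Two hypotheses have been proposed to rule out pathologies for such surfaces. The first is simple connectedness. It is not sufficient on its own, by the counterexamples of Catanese \cite{Cat80} and Chakiris \cite{Cha80}; see also Todorov \cite{Tod81}. These surfaces have very few holomorphic $2$-forms. The second hypothesis, modelled on Andreotti's proof of the Torelli theorem for curves, is therefore that the canonical bundle be very ample \cite[\S6]{Cat04}.

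Bauer and Catanese \cite{BC04} observed that no counterexample known at the time had very ample canonical bundle. They constructed surfaces which violate infinitesimal Torelli and whose canonical map is a birational morphism, and a local embedding away from finitely many points. Garra and Zucconi \cite{GZ08} then found irregular surfaces with very ample canonical bundle at which the differential of the period map has a kernel. In the other direction, Reider \cite{Rei18} obtained an infinitesimal Torelli theorem for regular surfaces with very ample canonical bundle, under further assumptions. To our knowledge, the global problem has remained open when the two hypotheses are imposed together.

\begin{question}
Let $X$ and $X'$ be deformation equivalent, simply connected surfaces with very ample canonical bundle. Suppose that there is an isomorphism of Hodge structures $H^2(X',\ZZ)\to H^2(X,\ZZ)$ which preserves the cup product and sends $K_{X'}$ to $K_X$. Are $X$ and $X'$ isomorphic?
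\end{question}

We call such a map a \emph{polarized Hodge isometry}. The condition on the canonical class is an essential part of the problem. It is what identifies the primitive cohomology lattices, and so what makes $X$ and $X'$ have the same period point.

We answer the question in the negative. Our surfaces are Galois covers of $Q=\PP^1\times\PP^1$ with group $(\ZZ/2)^2$, branched over three curves $D_1,D_2,D_3$. Such a cover fits in a diagram of double covers
\[
\begin{tikzcd}[row sep=small]
 & X\arrow[dl]\arrow[d]\arrow[dr] & \\
Y_1\arrow[dr] & Y_2\arrow[d] & Y_3\arrow[dl]\\
 & Q &
\end{tikzcd}
\]
and its rational Hodge structure is determined by those of the $Y_k$. This decomposition has been used to prove Torelli theorems \cite{PZ19} and cases of the Mumford--Tate conjecture \cite{GP22,FPU26}. We exploit the fact that $Y_k$ does not depend on $D_k$. We replace $D_2$ by a curve $D_2'$ in such a way that each \emph{pair} of branch curves keeps its isomorphism class, while the \emph{triple} does not. The new cover $X'$ then has the same rational Hodge structure as $X$. The main work is to show that the integral lattices agree as well.

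Our main results are the following.

\begin{theorem}\label{thm:main1}
Let $m\geq1$, and let $n\geq3$ be odd. There is a family of pairs $(X,X')$ of smooth projective surfaces, depending on $4n+2$ moduli, with the following properties.
\begin{enumerate}
\item The surfaces $X$ and $X'$ are deformation equivalent and simply connected, their canonical bundles are very ample, and
\[
p_g=(2m+1)(n-1),\qquad K^2=8m(2n-3).
\]
\item There is a polarized Hodge isometry $H^2(X',\ZZ)\to H^2(X,\ZZ)$.
\item The surfaces $X$ and $X'$ are not isomorphic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
For $m$ and $n$ as above, let $X^+$ and $X^-$ be the $(\ZZ/2)^2$-covers of $\PP^1\times\PP^1$ branched over
\[
D_1\colon\ xy^n=x^2+1,\qquad D_2^{\pm}\colon\ y^n(x^2-1)=\pm x,\qquad D_3\colon\ y=x^{4m}.
\]
Then the pair $(X^+,X^-)$ has the properties \textup{(1)--(3)} of Theorem \ref{thm:main1}.
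\end{theorem}

For $(m,n)=(1,3)$ these are smooth canonical surfaces of degree $24$ in $\PP^5$. They belong to a family whose canonical embedding was studied by Catanese in \cite{Cat17}. Taking products gives examples of higher dimension.

\begin{corollary}\label{cor:higher}
For every $d\geq4$ there are two non-isomorphic, deformation equivalent, simply connected projective manifolds of dimension $d$ with very ample canonical bundle, and an isomorphism of their integral cohomology rings which preserves the Hodge structures and the canonical classes.
\end{corollary}

\begin{remark}
In terms of the period map, Theorem \ref{thm:main1} gives distinct points of a moduli space with the same image in $\Gamma\backslash\mathcal D$. Here $\mathcal D$ is the period domain, and $\Gamma$ is the group of isometries of $H^2(X,\ZZ)$ fixing $K_X$. We make no claim about the finer period map obtained by replacing $\Gamma$ with the monodromy group. Our surfaces are special in moduli, so the theorem does not decide the generic Torelli problem either.
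\end{remark}

The paper is organized as follows.

Section \ref{sec:general} collects general facts on bidouble covers, on fibrations and on involutions.

In Section \ref{sec:mutation} we define the covers $X$ and $X'$, and we compare their intermediate quotients.

In Section \ref{sec:invariants} we compute their invariants, and we show that they are simply connected and canonically embedded.

Section \ref{sec:hodge} is the core of the paper, and contains the construction of the polarized Hodge isometry. We fibre $X$ over the $y$-line. The local system of the first cohomology groups of the fibres has finite index in a local system which depends only on $Y_1,Y_2,Y_3$. The quotient has monodromy only at $0$ and $\infty$, so it contributes nothing to parabolic cohomology. This determines $H^2(X,\ZZ)$ up to gluing with a lattice of rank two, and the gluing is fixed by two congruences.

In Section \ref{sec:iso} we give a criterion for $X$ and $X'$ not to be isomorphic.

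In Section \ref{sec:examples} we work out the explicit examples and complete the proofs of the statements above.

\begin{center}
\textsc{Notation and conventions}
\end{center}

All varieties are complex and projective, unless they are visibly open subsets or parameter spaces. The indices $i,j,k$ always satisfy $\{i,j,k\}=\{1,2,3\}$.

We use affine coordinates $(x,y)$ on $Q=\PP^1\times\PP^1$, and we write forms in dehomogenized notation. A curve has bidegree $(a,b)$ if its equation is a form of degree $a$ in $x$ and of degree $b$ in $y$.

A divisor and its cohomology class are denoted by the same letter. For a smooth compact curve $C$ we identify $H^1(C,\ZZ)$ with $H_1(C,\ZZ)$ by Poincar\'e duality.

\section{General results on bidouble covers and fibrations}\label{sec:general}

\subsection{Bidouble covers of the quadric}\label{subsec:bidouble}
We refer to \cite{Cat84,Par91} for the following facts. Let $D_k=\{f_k=0\}$, for $k=1,2,3$, be smooth ample curves on $Q$ whose sum has simple normal crossings. Suppose that $D_i+D_j\sim 2L_k$. The equations
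\[
w_k^2=f_if_j,\qquad w_iw_j=f_kw_k
\]
define a smooth connected surface $X$ and a Galois cover $\pi\colon X\to Q$ with group $G=\{1,\sigma_1,\sigma_2,\sigma_3\}\cong(\ZZ/2)^2$. It is called the \emph{bidouble cover} branched over $D_1,D_2,D_3$. The involution $\sigma_k$ fixes $w_k$ and changes the signs of $w_i$ and $w_j$.

We have $\pi^*D_k=2R_k$ for a smooth curve $R_k=\{u_k=0\}$. The fixed locus of $\sigma_k$ is the disjoint union of $R_k$ and the finite set $R_i\cap R_j$. Moreover
\begin{equation}\label{eq:canonical}
2K_X\sim\pi^*(2K_Q+D_1+D_2+D_3),\qquad
H^0(X,K_X)=\bigoplus_{k}u_k\,H^0(Q,K_Q+L_k).
\end{equation}
The group $G$ acts on the $k$-th summand through the character $\chi_k$ with kernel $\langle\sigma_k\rangle$.

Let $q_k\colon X\to Y_k=X/\langle\sigma_k\rangle$ be the quotient map. The nodal surface $Y_k$ is the double cover of $Q$ branched over $D_i+D_j$. We write $H^2(Y_k,\QQ)^-$ for the anti-invariant part of its cohomology. The eigenspace decomposition for $G$ is an orthogonal decomposition of rational Hodge structures
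\begin{equation}\label{eq:decomposition}
H^2(X,\QQ)=\pi^*H^2(Q,\QQ)\oplus V,\qquad V=\bigoplus_k q_k^*H^2(Y_k,\QQ)^- .
\end{equation}
Each $q_k^*$ is injective and multiplies the cup product by $2$. See, for instance, \cite[\S6]{FPU26}.

\subsection{Fibrations with reduced and irreducible fibres}
Let $U\subset\PP^1$ be the complement of a non-empty finite set, and let $\jmath\colon U\to\PP^1$ be the inclusion. For $v\notin U$, let $\DD_v^*$ be a small punctured disc around $v$. If $\cL$ is a local system of abelian groups on $U$, then $H^1(\DD_v^*,\cL)$ is the group of coinvariants of the local monodromy at $v$. The \emph{parabolic cohomology} of $\cL$ is
\[
\Hpar(\cL)=H^1(\PP^1,\jmath_*\cL)=\ker\Bigl(H^1(U,\cL)\to\bigoplus_{v\notin U}H^1(\DD_v^*,\cL)\Bigr).
\]

\begin{lemma}\label{lem:leray}
Let $X$ be a smooth surface, and let $f\colon X\to\PP^1$ be a fibration, smooth over $U$, all of whose fibres are reduced and irreducible. Let $F$ be the class of a fibre, let $F^\perp\subset H^2(X,\ZZ)$ be its orthogonal complement, and put $\cH=R^1f_*\ZZ|_U$.
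\begin{enumerate}
\item For every $v\notin U$, the group $H^1(\DD_v^*,\cH)$ is torsion free.
\item Restriction to $f^{-1}(U)$ induces a surjection $r\colon F^\perp\to\Hpar(\cH)$ with kernel $\ZZ F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the preimage of a small closed disc around $v$. It retracts onto the irreducible curve $F_v=f^{-1}(v)$. Hence, with integer coefficients, $H_1(N)$ is free, $H^2(N)\cong\ZZ$ and $H^3(N)=0$. By Lefschetz duality, $H_1(N,\partial N)=0$, and intersection with $F_v$ gives an isomorphism $H_2(N,\partial N)\cong\ZZ$.

Since $F_v$ is reduced, $f$ has a section over the disc, and this section generates $H_2(N,\partial N)$. Let $s$ be its boundary. The exact sequence of the pair gives $H_1(N)=H_1(\partial N)/\ZZ s$. On the other hand, $s$ splits the Wang sequence of the bundle $\partial N\to S^1$. Thus $H_1(\partial N)$ is the direct sum of $\ZZ s$ and of the coinvariants of the monodromy on $H_1(F_t)$, where $F_t$ is a nearby fibre. So specialization maps these coinvariants isomorphically onto the free group $H_1(F_v)$. This proves (1).

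Dually, $H^1(F_v)$ is the group of monodromy invariants in $H^1(F_t)$. In other words, $R^1f_*\ZZ=\jmath_*\cH$. A class in $H^2(X,\ZZ)$ restricts to zero on all fibres if and only if it lies in $F^\perp$. The Leray filtration of $H^2(X,\ZZ)$ is therefore $\ZZ F\subset F^\perp\subset H^2(X,\ZZ)$. No differential enters or leaves $E_2^{1,1}$, so $F^\perp/\ZZ F=H^1(\PP^1,R^1f_*\ZZ)$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:comparison}
Suppose that $U\subset\CC^*$, and let $0\to\cH\to\cN\to\cE\to0$ be an exact sequence of local systems on $U$. Assume that
\begin{enumerate}
\item $H^1(\DD_v^*,\cH)$ is torsion free for every $v\notin U$;
\item $\cE$ is the restriction of a local system of finite groups on $\CC^*$.
\end{enumerate}
Then the map $\Hpar(\cH)\to\Hpar(\cN)$ is surjective.
\end{lemma}

\begin{proof}
The sheaf $\jmath_*\cE$ is the direct image of a local system on $\CC^*$, so $\Hpar(\cE)$ can be computed on $\CC^*$. The inclusion $\DD_0^*\to\CC^*$ is a homotopy equivalence. Hence $\Hpar(\cE)=0$.

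It follows that every $z\in\Hpar(\cN)$ is the image of some $\tilde z\in H^1(U,\cH)$. The restriction of $\tilde z$ to $\DD_v^*$ lies in the kernel of $H^1(\DD_v^*,\cH)\to H^1(\DD_v^*,\cN)$. This kernel is a quotient of the finite group $H^0(\DD_v^*,\cE)$, so it is zero by (1). Thus $\tilde z\in\Hpar(\cH)$.
\end{proof}

\subsection{Two congruences}
The first congruence below is Wu's formula. The second goes back to Arnol'd \cite{Arn71}.

\begin{lemma}\label{lem:congruences}
Let $X$ be a bidouble cover as in \S\ref{subsec:bidouble}. For every $\xi\in H^2(X,\ZZ)$,
\[
\xi^2\equiv K_X\cdot\xi\pmod 2,\qquad \xi\cdot\sigma_k^*\xi\equiv R_k\cdot\xi\pmod2 .
\]
\end{lemma}

\begin{proof}
We recall the proof of the second congruence. Represent $\xi$ by a closed oriented real surface $Z\subset X$ in general position. Then $Z$ avoids the isolated fixed points of $\sigma_k$, and it is transversal both to $R_k$ and to $\sigma_k(Z)$. The involution $\sigma_k$ acts on the finite set $Z\cap\sigma_k(Z)$, with fixed set $Z\cap R_k$. The cardinalities of these two sets therefore have the same parity.
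\end{proof}

\section{Admissible covers and their mutants}\label{sec:mutation}

From now on we fix $m\geq1$ and an odd $n\geq3$. Given binary forms $A_1,B_1,A_2,B_2$ of degree $n$ in $y$, we put
\begin{equation}\label{eq:curves}
\begin{aligned}
f_1&=A_1(y)(x^2+1)+B_1(y)x, &\qquad f_3&=y-x^{4m},\\
f_2&=A_2(y)(x^2-1)+B_2(y)x, &\qquad f_2'&=A_2(y)(x^2-1)-B_2(y)x .
\end{aligned}
\end{equation}
The corresponding curves $D_1,D_2,D_2'$ have bidegree $(2,n)$, and $D_3$ has bidegree $(4m,1)$. The discriminants of $f_1$ and $f_2$ with respect to $x$ are the binary forms
\[
\Delta_1=B_1^2-4A_1^2,\qquad \Delta_2=B_2^2+4A_2^2
\]
of degree $2n$. The discriminant of $f_2'$ is again $\Delta_2$. We denote by $\Sigma\subset\PP^1$ the zero set of $\Delta_1\Delta_2$.

\begin{definition}\label{def:admissible}
The quadruple $(A_1,B_1,A_2,B_2)$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
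\item[(A1)] The set $\Sigma$ consists of $4n$ distinct points of $\CC^*$.
\item[(A2)] The divisors $D_1+D_2+D_3$ and $D_1+D_2'+D_3$ have simple normal crossings.
\item[(A3)] The $4n$ points of $D_1\cap D_2$ have distinct $y$-coordinates.
\end{itemize}
In this case the bidouble cover $X$ branched over $D_1,D_2,D_3$ is an \emph{admissible cover}. The bidouble cover $X'$ branched over $D_1,D_2',D_3$ is its \emph{mutant}.
\end{definition}

The word is borrowed from knot theory, where mutation also uses a Klein four-group of symmetries to change an object while preserving many of its invariants. Objects attached to $X'$ will carry a prime.

Condition (A1) implies that $D_1,D_2,D_2'$ are smooth. Being ample, they are then irreducible. It also implies that none of the four forms is zero, since otherwise $\Delta_1$ or $\Delta_2$ would be a square. The covers exist because $n$ is odd: $L_1$ and $L_2$ have bidegree $(2m+1,\frac{n+1}2)$, and $L_3$ has bidegree $(2,n)$. Admissibility is a Zariski open condition on the quadruple, and we shall see in Example \ref{ex:main} that it can be satisfied.

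Consider the involutions of $Q$ given by
\[
\iota(x,y)=(1/x,y),\qquad \nu(x,y)=(-x,y).
\]
From \eqref{eq:curves} we get
\begin{equation}\label{eq:symmetries}
\iota(D_1)=D_1,\qquad \nu(D_3)=D_3,\qquad \iota(D_2)=\nu(D_2)=D_2'.
\end{equation}
In particular $D_1\cap D_2'=\iota(D_1\cap D_2)$. Hence $(A_1,B_1,A_2,-B_2)$ is admissible too, and $X'$ is itself an admissible cover.

\begin{proposition}\label{prop:theta}
Let $X$ be an admissible cover, with mutant $X'$. There are isomorphisms $\theta_k\colon Y_k\to Y_k'$, for $k=1,2,3$, which lift the automorphisms $\nu$, $\mathrm{id}$, $\iota$ of $Q$ respectively.
\end{proposition}

\begin{proof}
A double cover of $Q$ is determined by its branch curve. By \eqref{eq:symmetries}, the three automorphisms map $D_2+D_3$ to $D_2'+D_3$, $D_1+D_3$ to itself, and $D_1+D_2$ to $D_1+D_2'$ respectively.
\end{proof}

We shall use both rulings of $Q$. Let
\[
h=x\circ\pi\colon X\to\PP^1,\qquad f=y\circ\pi\colon X\to\PP^1,
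\]
and let $S$ and $F$ be the classes of the fibres of $h$ and $f$ respectively. On a general line of either ruling, $f_1,f_2,f_3$ have disjoint non-empty sets of simple zeros. So the general fibres of $h$ and $f$ are smooth and connected.

\begin{lemma}\label{lem:fibres}
For an admissible cover, every fibre of $f$ is reduced and irreducible.
\end{lemma}

\begin{proof}
No line $\ell_t=\{y=t\}$ is contained in the branch locus, so $\pi^*\ell_t$ is reduced. It is irreducible if and only if none of the products $f_if_j$ restricts to a square on $\ell_t$.

Consider first $f_1f_3$ and $f_2f_3$. If $t\in\CC^*$, then $f_3$ has $4m\geq4$ simple zeros on $\ell_t$, while $f_1$ and $f_2$ have degree two. If $t\in\{0,\infty\}$, then $f_3$ is a square on $\ell_t$, while $f_1$ and $f_2$ are not, by (A1). In both cases neither product is a square.

Suppose now that $f_1f_2$ is a square on $\ell_t$. Then either $f_1$ and $f_2$ are both squares on $\ell_t$, or they have two distinct common zeros on it. The first case contradicts (A1), and the second contradicts (A3).
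\end{proof}

\section{Invariants of admissible covers}\label{sec:invariants}

In this section $X$ is an admissible cover. The divisors $K_Q+L_1$ and $K_Q+L_2$ have bidegree $(2m-1,\frac{n-3}{2})$, and $K_Q+L_3$ has bidegree $(0,n-2)$. The divisor $2K_Q+D_1+D_2+D_3$ has bidegree $(4m,2n-3)$. By \eqref{eq:canonical},
\begin{equation}\label{eq:invariants}
p_g(X)=(2m+1)(n-1),\qquad K_X^2=8m(2n-3).
\end{equation}
Table \ref{tab:invariants} lists the first cases.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|}\hline
$(m,n)$ & $p_g$ & $K^2$ & $(h^{2,0},h^{1,1},h^{0,2})$\\ \hline\hline
$(1,3)$ & $6$ & $24$ & $(6,46,6)$\\ \hline
$(2,3)$ & $10$ & $48$ & $(10,62,10)$\\ \hline
$(1,5)$ & $12$ & $56$ & $(12,74,12)$\\ \hline
$(2,5)$ & $20$ & $112$ & $(20,98,20)$\\ \hline
\end{tabular}
\medskip
\caption{Invariants of some admissible covers.}\label{tab:invariants}
\end{table}

\subsection{The fundamental group}
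The simple connectedness of $X$ is contained in the results of \cite{Cat84}. We also need the exact divisibility of $F$, and one computation gives both. We use the following case of a theorem of Nori \cite[Proposition 3.27]{Nor83}. Let $D+\ell$ be a simple normal crossing divisor on a smooth surface $Q$, and suppose that every component of $D$ has positive self-intersection. Then the kernel of $\pi_1(Q\setminus(D\cup\ell))\to\pi_1(Q\setminus\ell)$ is abelian.

\begin{proposition}\label{prop:pi1}
The surface $X$ is simply connected, and $F=2E$ for a primitive class $E\in H^2(X,\ZZ)$.
\end{proposition}

\begin{proof}
Let $D=D_1+D_2+D_3$. Let $\ell=\{y=t\}$ be a general line, and put $F_t=\pi^{-1}(\ell)$. Since $Q\setminus\ell$ is simply connected, the group $\Pi=\pi_1(Q\setminus(D\cup\ell))$ is abelian by Nori's theorem. It is therefore generated by the meridians $\gamma_1,\gamma_2,\gamma_3,\gamma$ of $D_1,D_2,D_3,\ell$, with one relation for each ruling:
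\[
2\gamma_1+2\gamma_2+4m\gamma_3=0,\qquad n\gamma_1+n\gamma_2+\gamma_3+\gamma=0 .
\]
As $n$ is odd, the quotient $\overline\Pi=\Pi/\langle2\gamma_1,2\gamma_2,2\gamma_3\rangle$ is isomorphic to $(\ZZ/2)^3$, and $\gamma=\gamma_1+\gamma_2+\gamma_3$ in $\overline\Pi$.

The meridians of $R_k$ map to $2\gamma_k$. Hence $\pi_1(X\setminus F_t)$ is the kernel of the homomorphism $\overline\Pi\to G$ given by $\gamma_k\mapsto\sigma_k$. This kernel has order two, and it is generated by the meridian $\gamma$ of $F_t$. So $\pi_1(X)=1$. Moreover, the map $H_2(X,\ZZ)\to\ZZ$ given by intersection with $F$ has cokernel $H_1(X\setminus F_t,\ZZ)\cong\ZZ/2$. Since $H^2(X,\ZZ)$ is unimodular, $F$ is twice a primitive class.
\end{proof}

In particular $H^2(X,\ZZ)$ is torsion free. From $S\cdot F=4$, from $2R_1=\pi^*D_1$ and from \eqref{eq:canonical} we obtain
\begin{equation}\label{eq:classes}
E^2=S^2=0,\qquad E\cdot S=2,\qquad R_1=S+nE,\qquad K_X=2mS+(2n-3)E .
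\end{equation}

\subsection{The canonical map}
For $(m,n)=(1,3)$ the next statement is due to Catanese \cite{Cat17}. His argument extends to all $m$ and $n$.

\begin{proposition}\label{prop:veryample}
The canonical bundle of $X$ is very ample.
\end{proposition}

\begin{proof}
The three systems $|K_Q+L_k|$ have no base points, and $R_1\cap R_2\cap R_3=\emptyset$. By \eqref{eq:canonical}, the canonical map $\varphi$ is a morphism. For $p\in X$ put $I(p)=\{k : p\in R_k\}$. This set has at most two elements. It is determined by $\varphi(p)$, because $p\in R_k$ if and only if the whole $k$-th summand of $H^0(X,K_X)$ vanishes at $p$.

The following functions are regular ratios of canonical sections near $p$:
\begin{itemize}
\item a local equation of $R_k$, for each $k\in I(p)$;
\item an affine coordinate on the $x$-line, unless $I(p)=\{1,2\}$;
\item an affine coordinate on the $y$-line, unless $3\in I(p)$.
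\end{itemize}
The last two assertions hold because $2m-1\geq1$ and $n-2\geq1$.

We show that $\varphi$ is an immersion at $p$. If $I(p)$ has two elements, the equations of the two curves $R_k$ through $p$ are local coordinates. If $I(p)=\{3\}$, then $x$ and the equation of $R_3$ are local coordinates, because $D_3$ is a graph over the $x$-line. In the remaining cases $\pi$ is \'etale at $p$, or simply ramified along one curve $R_k$. Then the differentials of $x$, of $y$ and of the equation of that curve span the cotangent space.

Next we show that $\varphi(p)$ determines $\pi(p)$. If $3\in I(p)$, it determines $x$, and $\pi(p)$ lies on the graph $D_3$. If $I(p)=\{1,2\}$, it determines $y$, and we apply (A3). In the other cases it determines both $x$ and $y$.

Finally, suppose that $\varphi(\sigma_k(p))=\varphi(p)$. The involution $\sigma_k$ acts by $1$ on the $k$-th summand of $H^0(X,K_X)$, and by $-1$ on the other two. So either $p\in R_k$ or $p\in R_i\cap R_j$. In both cases $\sigma_k(p)=p$. Thus $\varphi$ is injective.
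\end{proof}

\section{The Hodge structures of an admissible cover and of its mutant}\label{sec:hodge}

Let $X$ be an admissible cover, with mutant $X'$. Using \eqref{eq:decomposition} and Proposition \ref{prop:theta}, we define a linear map $\Psi\colon H^2(X',\QQ)\to H^2(X,\QQ)$ by
\[
\Psi(E')=E,\qquad\Psi(S')=S,\qquad \Psi(q_k'^*\eta)=q_k^*\theta_k^*\eta\quad\text{for }\eta\in H^2(Y_k',\QQ)^- .
\]
It is a $G$-equivariant isometry and an isomorphism of rational Hodge structures. By \eqref{eq:classes}, it sends $K_{X'}$ to $K_X$. The aim of this section is the following theorem.

\begin{theorem}\label{thm:integral}
We have $\Psi(H^2(X',\ZZ))=H^2(X,\ZZ)$. Hence $\Psi$ is a polarized Hodge isometry.
\end{theorem}

\subsection{The homology of the fibres}
For $t\in\PP^1$ put $W_k=D_k\cap\{y=t\}$. Let $U\subset\CC^*$ be the set of those $t$ for which $W_1,W_2,W_3$ are pairwise disjoint, of cardinalities $2,2,4m$. Each of these conditions involves at most two branch curves. So, by \eqref{eq:symmetries}, the set $U$ is the same for $X$ and for $X'$.

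For $t\in U$, the fibre $F_t$ of $f$ is a smooth curve of genus $4m+1$. The quotient $C_k=F_t/\langle\sigma_k\rangle$ is the fibre of $Y_k$ over $t$. It is the double cover of $\PP^1$ branched over $W_i\cup W_j$. Let $\cH$ and $\cP_k$ be the local systems on $U$ with stalks $H_1(F_t,\ZZ)$ and $H_1(C_k,\ZZ)$. We put
\[
\cP=\cP_1\oplus\cP_2\oplus\cP_3,\qquad q_*=(q_{1*},q_{2*},q_{3*})\colon\cH\to\cP .
\]

\begin{lemma}\label{lem:index}
The map $q_*$ is injective, and its image has index $2^{4m+1}$.
\end{lemma}

\begin{proof}
The curves $C_1,C_2,C_3$ have genera $2m,2m,1$. So the stalks of $\cH$ and $\cP$ are unimodular symplectic lattices of the same rank $8m+2$. Since $F_t/G$ is rational, $1+\sigma_1+\sigma_2+\sigma_3$ acts as zero on $H_1(F_t,\ZZ)$. Therefore
\[
\langle q_*a,q_*b\rangle=\sum_k\langle a,(1+\sigma_k)b\rangle=2\langle a,b\rangle .
\]
The lemma follows by taking determinants.
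\end{proof}

We recall the classical description of the homology modulo $2$ of a double cover $C\to\PP^1$ with branch set $W$. We regard subsets of $W$ as vectors in $\FF_2^W$. Then $H_1(\PP^1\setminus W,\FF_2)$ is the group of subsets of $W$ modulo complementation. Projecting loops from $C$ to $\PP^1\setminus W$ identifies $H_1(C,\FF_2)$ with the subgroup formed by the subsets of even cardinality.

Accordingly, the reduction modulo $2$ of a class $\alpha_k\in H_1(C_k,\ZZ)$ is represented by a pair $(T_i,T_j)$, where $T_i\subset W_i$, $T_j\subset W_j$ and $|T_i|\equiv|T_j|\pmod 2$. The pair is unique up to replacing both sets by their complements. All the sets $W_1,W_2,W_3$ have even cardinality, so the formula
\[
\epsilon_k(\alpha_k)=|T_i|\bmod 2
\]
defines a surjective morphism of local systems $\epsilon_k\colon\cP_k\to\FF_2$. We put
\[
\cN=\{(\alpha_1,\alpha_2,\alpha_3)\in\cP\ :\ \epsilon_1(\alpha_1)=\epsilon_2(\alpha_2)=\epsilon_3(\alpha_3)\}.
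\]
This is a local subsystem of index $4$ in $\cP$.

The isomorphism $\theta_k$ commutes with the projections to the $y$-line. It lifts an automorphism of $Q$ which maps $W_i$ to $W_i'$ and $W_j$ to $W_j'$. It is therefore compatible with $\epsilon_k$ and $\epsilon_k'$, and we obtain an isomorphism of local systems
\begin{equation}\label{eq:N}
\theta^*=\theta_1^*\oplus\theta_2^*\oplus\theta_3^*\colon\cP'\to\cP\qquad\text{with}\qquad\theta^*(\cN')=\cN .
\end{equation}

We do not claim that $\theta^*$ carries $q_*'\cH'$ to $q_*\cH$. Instead we show that the difference between $\cH$ and $\cN$ depends only on $D_3$. Let $\cE$ be the local system on $U$ whose stalk is the group of subsets of $W_3$ of even cardinality.

\begin{proposition}\label{prop:sequence}
There is an exact sequence of local systems
\[
0\longrightarrow\cH\xrightarrow{\ q_*\ }\cN\xrightarrow{\ \kappa\ }\cE\longrightarrow0 .
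\]
\end{proposition}

\begin{proof}
Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ lie in a stalk of $\cN$, and choose a representative $(T_1,T_2)$ of $\alpha_3$ modulo $2$. The sets $W_1$ and $W_2$ have two elements, and two subsets of a two-element set with the same parity are either equal or complementary. Hence $\alpha_2$ has a unique representative of the form $(T_1,T_3)$, and $\alpha_1$ has a unique representative of the form $(T_2,\widetilde T_3)$. We put
\[
\kappa(\alpha)=T_3+\widetilde T_3\in\FF_2^{W_3}.
\]
This is a subset of even cardinality. If we choose the other representative of $\alpha_3$, then $T_3$ and $\widetilde T_3$ are both replaced by their complements, and their sum is unchanged. So $\kappa$ is a well defined morphism of local systems. It is surjective: given an even subset $T\subset W_3$, take $\alpha_1=\alpha_3=0$, and take $\alpha_2$ represented by $(\emptyset,T)$.

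Now let $a\in H_1(F_t,\ZZ)$ be the class of a loop which avoids the ramification points. Its projection to $\PP^1\setminus(W_1\cup W_2\cup W_3)$ is represented modulo $2$ by a triple $(T_1,T_2,T_3)$, with $T_k\subset W_k$. The projection lifts to a closed loop, so
\[
\sigma_1^{|T_1|}\sigma_2^{|T_2|}\sigma_3^{|T_3|}=1 .
\]
This says that $|T_1|,|T_2|,|T_3|$ have the same parity. Moreover $q_{k*}a$ is represented by $(T_i,T_j)$. Therefore $q_*a\in\cN$ and $\kappa(q_*a)=0$.

Finally, $\ker\kappa$ has index $4\cdot2^{4m-1}=2^{4m+1}$ in $\cP$. By Lemma \ref{lem:index}, it equals $q_*\cH$.
\end{proof}

\subsection{The classes orthogonal to the fibre}
Let $E^\perp=F^\perp$ be the orthogonal complement of $E$ in $H^2(X,\ZZ)$. Recall that $V$ is the orthogonal complement of $E$ and $S$ in $H^2(X,\QQ)$. By \eqref{eq:classes}, every $\xi\in E^\perp$ can be written uniquely as
\begin{equation}\label{eq:xi}
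\xi=v+\frac{\xi\cdot S}{2}\,E,\qquad v\in V .
\end{equation}
Let $M\subset V$ be the lattice formed by these components $v$.

\begin{proposition}\label{prop:M}
We have $\Psi(M')=M$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fibres}, we may apply Lemma \ref{lem:leray} to $f$. After tensoring with $\QQ$, the map $r$ has kernel $\QQ E$, and $q_*$ is an isomorphism. So the composite
\[
\lambda=q_*\circ r\colon V\longrightarrow H^1(U,\cP\otimes\QQ)
\]
is injective, and $\lambda(M)$ is the image of $\Hpar(\cH)$.

The projection of $D_3$ to the $y$-line is $x\mapsto x^{4m}$, which is unramified over $\CC^*$. Hence $\cE$ extends to a local system on $\CC^*$. By Lemma \ref{lem:leray}(1), we can apply Lemma \ref{lem:comparison} to the sequence of Proposition \ref{prop:sequence}. It gives
\[
\lambda(M)=\operatorname{Im}\bigl(\Hpar(\cN)\to H^1(U,\cP\otimes\QQ)\bigr).
\]
The same holds for $X'$. From \eqref{eq:N} we conclude that $\theta^*\lambda'(M')=\lambda(M)$.

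It remains to check that $\theta^*\circ\lambda'=\lambda\circ\Psi$ on $V'$. A class $\eta\in H^2(Y_k,\QQ)^-$ vanishes on the fibres $C_k$. Its restriction over $U$ is therefore a class $\eta_U\in H^1(U,\cP_k\otimes\QQ)$. The Leray spectral sequence is functorial, and $q_*\circ q_k^*$ is twice the inclusion of $\cP_k$ in $\cP$. Hence $\lambda(q_k^*\eta)=2\eta_U$, and the same formula holds on $X'$. For $\eta\in H^2(Y_k',\QQ)^-$ we get
\[
\lambda\Psi(q_k'^*\eta)=2(\theta_k^*\eta)_U=\theta_k^*(2\eta_U)=\theta^*\lambda'(q_k'^*\eta).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:perp}
We have $\Psi(E'^\perp)=E^\perp$.
\end{corollary}

\begin{proof}
Write $\xi\in E^\perp$ as in \eqref{eq:xi}. The class $E$ is $G$-invariant, isotropic and orthogonal to $V$. By Lemma \ref{lem:congruences} and \eqref{eq:classes},
\[
v\cdot\sigma_1^*v=\xi\cdot\sigma_1^*\xi\equiv\xi\cdot(S+nE)=\xi\cdot S\pmod2 .
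\]
Adding a multiple of $E$ to $\xi$ changes $\xi\cdot S$ by an arbitrary even integer. Therefore
\[
E^\perp=\Bigl\{v+\frac a2E\ :\ v\in M,\ a\in\ZZ,\ a\equiv v\cdot\sigma_1^*v\pmod 2\Bigr\}.
\]
The same description holds for $X'$. The claim follows from Proposition \ref{prop:M}, since $\Psi$ is a $G$-equivariant isometry with $\Psi(E')=E$.
\end{proof}

\subsection{The full lattice}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Write $H=H^2(X,\ZZ)$. Since $S\cdot E=2$, we have
\[
\Lambda:=E^\perp+\ZZ S=\{\xi\in H\ :\ \xi\cdot E\text{ is even}\}.
\]
The lattice $H$ is unimodular, and $E$ is primitive by Proposition \ref{prop:pi1}. So $\Lambda$ has index two in $H$, and $H$ has index two in the dual lattice $\Lambda^\vee$. The class $E/2$ lies in $\Lambda^\vee$ and not in $H$. Thus
\[
\Lambda^\vee=H\sqcup\bigl(H+\tfrac12E\bigr).
\]
The same statements hold for $X'$, and $\Psi(\Lambda')=\Lambda$ by Corollary \ref{cor:perp}.

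Choose $\xi'\in H'$ with $\xi'\cdot E'=1$, and put $\xi=\Psi(\xi')$. Then $\xi\in\Lambda^\vee$ and $\xi\cdot E=1$. By Wu's formula on $X'$, the number
\[
\xi^2-K_X\cdot\xi=\xi'^2-K_{X'}\cdot\xi'
\]
is even. Suppose that $\xi=\zeta+\frac12E$ with $\zeta\in H$. Then $\zeta\cdot E=1$, and $K_X\cdot E=4m$ by \eqref{eq:classes}. Hence
\[
\xi^2-K_X\cdot\xi=(\zeta^2-K_X\cdot\zeta)+1-2m .
\]
By Wu's formula on $X$ this number is odd, which is a contradiction. So $\xi\in H$, and
\[
\Psi(H')=\Psi(\Lambda'+\ZZ\xi')=\Lambda+\ZZ\xi=H .\qedhere
\]
\end{proof}

\begin{remark}
The symmetry $\nu(D_3)=D_3$ only requires the exponent in the equation $y=x^{4m}$ to be even. The last parity computation uses that it is divisible by $4$.
\end{remark}

\section{Isomorphisms between admissible covers}\label{sec:iso}

We first show that the covering map can be recovered from the abstract surface.

\begin{proposition}\label{prop:iso}
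Let $X$ and $\widetilde X$ be admissible covers with the same $m$ and $n$. Every isomorphism $\phi\colon X\to\widetilde X$ lifts one of the eight automorphisms
\[
(x,y)\mapsto(cx,y),\qquad (x,y)\mapsto(c/x,1/y),\qquad\text{where } c^4=1,
\]
of $Q$. This automorphism maps the branch locus of $X$ onto that of $\widetilde X$.
\end{proposition}

\begin{proof}
Let $C$ be a general fibre of $\tilde h\circ\phi$. It is an irreducible curve with $K_X\cdot C=K_{\widetilde X}\cdot\widetilde S$. By \eqref{eq:classes}, this equality reads
\[
2m\,(S\cdot C)+(2n-3)(E\cdot C)=2(2n-3).
\]
Both intersection numbers are non-negative integers, and $2n-3$ is odd. So $E\cdot C$ is even, and it equals $0$ or $2$.

If $E\cdot C=0$, then $C$ is a fibre of $f$ by Lemma \ref{lem:fibres}. This gives $8m=K_X\cdot C=2(2n-3)$, which is impossible. Hence $E\cdot C=2$ and $S\cdot C=0$. So $h$ contracts the general fibre of $\tilde h\circ\phi$. Both maps have connected fibres, and therefore $\tilde h\circ\phi=\alpha\circ h$ for some $\alpha\in\operatorname{Aut}(\PP^1)$.

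In particular $\phi^*\widetilde S=S$. Since $\phi^*K_{\widetilde X}=K_X$, it follows from \eqref{eq:classes} that $\phi^*\widetilde F=F$. As before, $\tilde f\circ\phi=\beta\circ f$ for some $\beta\in\operatorname{Aut}(\PP^1)$. Thus $\phi$ lifts $\alpha\times\beta$, which must map one branch locus onto the other.

By comparing bidegrees, we see that $\alpha\times\beta$ preserves $D_3$ and maps $\{D_1,D_2\}$ to $\{\widetilde D_1,\widetilde D_2\}$. The first condition says that $\beta(x^{4m})=\alpha(x)^{4m}$. So $\alpha$ permutes the critical points $0$ and $\infty$ of $x\mapsto x^{4m}$, and
\[
\alpha(x)=cx^{e},\qquad\beta(y)=c^{4m}y^{e}
\]
for some $c\in\CC^*$ and $e=\pm1$. In each of the equations of $D_1,D_2,\widetilde D_1,\widetilde D_2$, the ratio of the coefficients of $x^2$ and of $x^0$ is $\pm1$. Pulling back by $\alpha\times\beta$ turns this ratio into $\pm c^{2e}$. So the second condition gives $c^4=1$.
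\end{proof}

\begin{corollary}\label{cor:noniso}
Let $X$ be an admissible cover, and suppose that the set $\Sigma$ is not invariant under $y\mapsto1/y$. Then $X$ is not isomorphic to its mutant.
\end{corollary}

\begin{proof}
The set $\Sigma$ is the union of the branch loci of the projections of $D_1$ and $D_2$ to the $y$-line, and it is the same for $X$ and $X'$. By Proposition \ref{prop:iso} and the hypothesis, an isomorphism $X\to X'$ would lift a map $(x,y)\mapsto(cx,y)$.

The forms $\Delta_1$ and $\Delta_2$ have different zeros. So this map sends $D_1$ to $D_1$, and $D_2$ to $D_2'$. In particular $f_1(cx,y)$ is proportional to $f_1(x,y)$. Since $A_1$ and $B_1$ are non-zero, this forces $c=1$. Then $D_2=D_2'$, which is false because $A_2$ and $B_2$ are non-zero.
\end{proof}

\section{Explicit examples and proofs of the main theorems}\label{sec:examples}

\begin{example}\label{ex:main}
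Take $A_1=1$, $B_1=-y^n$, $A_2=y^n$ and $B_2=-1$, regarded as binary forms of degree $n$. The curves $D_1$, $D_2=D_2^+$, $D_2'=D_2^-$ and $D_3$ are those of Theorem \ref{thm:main2}. We check that this quadruple is admissible. Put $N=4mn\geq12$.

\smallskip
\emph{The discriminants.} We have $\Delta_1=y^{2n}-4$ and $\Delta_2=4y^{2n}+1$. Hence
\[
\Sigma=\{y^{2n}=4\}\cup\{y^{2n}=-1/4\}.
\]
So (A1) holds, and $\Sigma$ is not invariant under $y\mapsto1/y$.

\smallskip
\emph{The intersection $D_1\cap D_2^\pm$.} It contains the solutions of
\begin{equation}\label{eq:points}
x^2-x^{-2}=\pm1,\qquad y^n=x+x^{-1}.
\end{equation}
The first equation has four distinct roots. For each of them $|x^2|$ equals $(\sqrt5+1)/2$ or $(\sqrt5-1)/2$. In particular $|x|\neq1$, and so $x+x^{-1}\neq0$. We obtain $4n=D_1\cdot D_2^\pm$ distinct points. Therefore there are no others, and the intersection is transversal.

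Two distinct points among these with the same $y$-coordinate would have $x$-coordinates $x$ and $1/x$. These cannot both satisfy the first equation in \eqref{eq:points}. So (A3) holds.

\smallskip
\emph{Triple points.} If a point \eqref{eq:points} lies on $D_3$, then $x^{N+1}=x^2+1$. By \eqref{eq:points}, $x^2+1$ equals $x^4$ for the upper sign, and $x^{-2}$ for the lower sign. In both cases $x$ would be a root of unity, which contradicts $|x|\neq1$.

\smallskip
\emph{The intersection $D_1\cap D_3$.} The restriction of $f_1$ to $D_3$ is the binary form $x^2+1-x^{N+1}$ of degree $N+2$. It has a simple zero at $\infty$. A multiple finite zero would satisfy
\[
x^{N-1}=\frac{2}{N+1},\qquad x^2=-\frac{N+1}{N-1}.
\]
The first equation gives $|x|<1$, and the second gives $|x|>1$. So the intersection is transversal.

\smallskip
\emph{The intersection $D_2^\pm\cap D_3$.} The restriction of the equation of $D_2^\pm$ to $D_3$ is $x\,(x^{N+1}-x^{N-1}\mp1)$, of degree $N+2$. The zero $x=0$ is simple. A multiple zero of the second factor would satisfy $x^2=(N-1)/(N+1)$. Then $|x^{N-1}(x^2-1)|<1$, so $x$ would not be a zero. The intersection is therefore transversal, and (A2) holds.
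\end{example}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
By Example \ref{ex:main}, the admissible quadruples form a non-empty Zariski open subset of $\CC^{4n+4}$. The admissible covers form a smooth projective family over this connected set. So they are all deformation equivalent.

Let $\mathcal A$ be the open subset on which $\Sigma$ is not invariant under $y\mapsto1/y$. It contains the quadruple of Example \ref{ex:main}. For a point of $\mathcal A$, let $X$ be the admissible cover and let $X'$ be its mutant. Property (1) follows from \eqref{eq:invariants} and from Propositions \ref{prop:pi1} and \ref{prop:veryample}. Property (2) is Theorem \ref{thm:integral}, and property (3) is Corollary \ref{cor:noniso}.

Finally, the pairs $(D_1,D_2)$ obtained from $\mathcal A$ form a non-empty open subset of $\PP^{2n+1}\times\PP^{2n+1}$. By Proposition \ref{prop:iso}, at most eight such pairs give the same surface $X$ up to isomorphism. So the family depends on $4n+2$ moduli.
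\end{proof}

\begin{example}
For $(m,n)=(1,3)$, the surfaces $X^\pm$ are the minimal models of the affine surfaces
\[
w_1^2=\bigl(y^3(x^2-1)\mp x\bigr)(y-x^4),\qquad w_2^2=(x^2+1-xy^3)(y-x^4).
\]
Put $w_3=w_1w_2/(y-x^4)$. By \eqref{eq:canonical}, their canonical embeddings are given by
\[
\Bigl(\frac1{w_1}:\frac x{w_1}:\frac1{w_2}:\frac x{w_2}:\frac1{w_3}:\frac y{w_3}\Bigr).
\]
The images are two smooth, simply connected surfaces of degree $24$ in $\PP^5$, defined over $\QQ$. They have isomorphic polarized integral Hodge structures, and they are not isomorphic over $\CC$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:higher}]
Let $(X,X')$ be as in Theorem \ref{thm:main1}. Let $Z\subset\PP^{d-1}$ be a very general hypersurface of degree $d+1$. It is simply connected, $K_Z$ is very ample, and $Z$ has Picard number one, by the Lefschetz and Noether--Lefschetz theorems. By the K\"unneth formula, $X\times Z$ and $X'\times Z$ have all the required properties, provided that they are not isomorphic.

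Since $Z$ has Picard number one and dimension at least two, every morphism $Z\to\PP^1$ is constant. The surfaces $X$ and $X'$ are finite over $\PP^1\times\PP^1$, so every morphism from $Z$ to either of them is constant too. An isomorphism $X\times Z\to X'\times Z$ and its inverse would therefore descend to mutually inverse morphisms between $X$ and $X'$. This contradicts Theorem \ref{thm:main1}(3).
\end{proof}

\end{document}
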